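# Which non-conservative pair forces have local steady states?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady state of non-conservatively interacting particles has been approximated by a Boltzmann distribution with extra short-ranged terms. We determine the pair forces for which the steady state really has such a form. We allow any smooth, exponentially decaying force, reciprocal or not, in any dimension $d\ge2$. Apart from a possible set of isolated temperatures, there are exactly two cases. Either the reciprocal part of the force is divergence free, or the force is a gradient plus a constant antisymmetric matrix times that gradient. Every other force generates an effective interaction with a power-law tail. For reciprocal forces this happens among at most four particles. The proof does not assume that the force or the driving is weak. It also excludes short-ranged Gibbs steady states at every density. Finally, we show that a curl force can change the pressure tensor of a uniform fluid, so that its effects are not confined to surfaces.

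## I. Introduction

At equilibrium, short-ranged forces give a statistical weight built from short-ranged energies. Much of the theory of fluids rests on this, including the separation of a free energy into bulk and surface parts. Active particles exert forces that do not derive from an energy. The logarithm of their stationary distribution still defines an effective Hamiltonian, but its range has to be found from the dynamics.

Osmanović [1] studied a Hamiltonian $H_0$ perturbed by a divergence-free force $\mathbf m$. He wrote the correction to the Boltzmann distribution as a formal series of Green's function integrals, developed further in [2]. Treating the Green's function as local, he obtained

$$P\approx\exp\left(-\beta H_0+\beta^2\lambda_1^2\,\nabla H_0\cdot\mathbf m\right),\tag{1}$$

with an effective length $\lambda_1$, and argued that non-conservative pair forces act mainly at surfaces. He left open when the locality approximation fails.

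There are good reasons to expect failure. Driven anisotropic systems with a conservation law have long been predicted to show power-law correlations [3,4], and Sasa found such a tail for two externally driven Brownian particles [5]. Algebraic interactions and three-point correlations have been derived perturbatively for non-equilibrium mixtures [6,7]. Closest to our question, De Luca, Cates and Nardini [8], building on [9], found that the stationary measure of conserved active field theories is generically non-local. Their calculation is an expansion in weak noise and weak nonlinearity, whose resummation they leave aside. On the other hand, some non-conservative forces preserve the Boltzmann distribution exactly [10,11]. These works do not decide whether a given microscopic force of finite strength has a local steady state.

Here we give a necessary and sufficient condition. Section II defines locality and states the result. In section III we prove it, by continuing a local steady state to infinite temperature and solving the constraints that appear there. Section IV describes the consequences at larger scales, and section V interprets them. The longer estimates are in the supplementary information (S.I.).

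### A. Non-conservative pair forces

Particle $j$ exerts a force $F(x_i-x_j)$ on particle $i$, with $x_i\in\mathbb R^d$ and $d\ge2$. We call a function *rapidly decaying* if it is smooth and it and all its derivatives decay faster than every power. We assume that $F$ is rapidly decaying and that $|F(r)|\le Ce^{-c|r|}$. Its transform $\hat F(k)=\int F(r)e^{-ik\cdot r}dr$ is then real analytic.

Subscripts $o$ and $e$ denote the odd and even parts under $r\to-r$. The force is reciprocal when $F_e=0$. No rotational symmetry is assumed. Two families will be important:

$$\text{(a)}\quad\nabla\cdot F_o=0,\qquad\qquad\text{(b)}\quad F=-\nabla U+A\nabla U.\tag{2}$$

In (b), $U$ is an even, rapidly decaying potential and $A$ is a constant antisymmetric matrix. These are the transverse forces of [11].

## II. Steady states of particles with non-conservative pair forces

Let $F_i=\sum_{j\ne i}F(x_i-x_j)$. The stationary Smoluchowski equation for $N$ overdamped particles is

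$$\mathcal DP\equiv\sum_i\nabla_i\cdot(\nabla_iP-\beta F_iP)=0.\tag{3}$$

We work in infinite space and write the solution in terms of effective potentials,

$$P_N=e^{-H_N},\qquad H_N=\sum_{B\subset[N],\ |B|\ge2}\Phi_B.\tag{4}$$

Here $[N]=\{1,\dots,N\}$, and $\Phi_B$ is a symmetric, translation-invariant function $\Phi_{|B|}$ of the positions in $B$.

We say that the steady state is *local up to order $n$* if there are $\Phi_2,\dots,\Phi_n$, rapidly decaying in the relative coordinates, such that (4) solves (3) for all $N\le n$. It is *local* if this holds for every $n$. This is much more permissive than (1), which has only two- and three-body terms.

Let $\Lambda_n$ be the set of real $\beta$ at which the steady state is local up to order $n$, with $\Lambda_1=\mathbb R$. Including $\beta\le0$ is a mathematical convenience.

**Result 1.** *If $F$ belongs to one of the families (2), the steady state is local at every $\beta$. For every other $F$ there is a finite $n_*$ such that $\Lambda_{n_*}$ has no accumulation point in $\mathbb R$. If $F$ is reciprocal, one may take $n_*=4$.*

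Outside (2), locality therefore fails at all sufficiently high temperatures. Above any given positive temperature, it fails with at most finitely many exceptions.

The first sentence is the known direction. In case (a), $\sum_i\nabla_i\cdot F_i=0$, so $P=1$ is stationary. In case (b), take $H_0=\sum_{i<j}U(x_i-x_j)$ and $P=e^{-\beta H_0}$. The current of particle $i$ is $-A\nabla_iP$, which has zero divergence. Our task is the converse.

### A. Equations for the effective potentials

For $i\in C$, define $K_{i,C}=\nabla_i\Phi_C$ if $|C|\ge3$, and

$$K_{i,\{i,j\}}=\nabla_i\Phi_{\{i,j\}}+\beta F(x_i-x_j).$$

Substituting (4) in (3) gives $P^{-1}\mathcal DP=\sum_{E\subset[N]}w_E$, where

$$w_E=\sum_{B\cup C=E}\ \sum_{i\in B\cap C}\nabla_i\Phi_B\cdot K_{i,C}-\sum_{i\in E}\nabla_i\cdot K_{i,E}.\tag{5}$$

All sets here have at least two elements. By induction on $N$, stationarity for all $N\le n$ is equivalent to $w_{[2]}=\dots=w_{[n]}=0$.

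## III. Conditions for a local probability distribution

### A. Continuation to infinite temperature

The following statement, proved in S.I. section S1, lets us draw conclusions at finite coupling from Taylor coefficients.

**Continuation lemma.** *If $\Lambda_n$ has an accumulation point, then $\Lambda_n=\mathbb R$. The potentials $\Phi_2,\dots,\Phi_n$ are then unique, vanish at $\beta=0$, and are real analytic in $\beta$ in every polynomially weighted $C^p$ norm.*

Suppose from now on that $\Lambda_n$ has an accumulation point. The Taylor coefficients of these potentials at $\beta=0$ are then rapidly decaying.

Write $\Phi_2=\beta U+O(\beta^2)$ and define $m=F+\nabla U$. At order $\beta$, the equation $w_{[2]}=0$ gives

$$\nabla\cdot m_o=0,\qquad\text{that is,}\qquad k^2\hat U=ik\cdot\hat F_o.\tag{6}$$

If $U=0$ we are in case (a), so assume $U\ne0$.

Equation (6) makes $\hat U$ analytic for $k\ne0$. It is also analytic at the origin. Indeed, smoothness of $\hat U$ means that $k^2$ divides the Taylor series of $k\cdot\hat F_o$, and Weierstrass division gives the same quotient and remainder for formal and for convergent series. Hence $\hat m$ is analytic too.

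For $3\le N\le n$ we have $\Phi_N=\beta^{N-1}\varphi_N+O(\beta^N)$, by induction in (5). Products with $B,C\ne[N]$ are of order $\beta^{|B|+|C|-2}$. This exponent is at least $N-1$, with equality when $B$ and $C$ share exactly one particle. Products containing $\Phi_N$ carry an additional factor $O(\beta)$. A leading coefficient of $\Phi_N$ of order below $N-1$ would thus be harmonic and rapidly decaying, hence zero.

At order $\beta^{N-1}$ we obtain

$$\sum_i\nabla_i^2\varphi_N=\sum_i\ \sum_{B\cup C=[N],\ B\cap C=\{i\}}\nabla_i\varphi_B\cdot\kappa_{i,C}.\tag{7}$$

Here $\varphi_2=U$, $\kappa_{i,\{i,j\}}=m(x_i-x_j)$, and $\kappa_{i,C}=\nabla_i\varphi_C$ for $|C|\ge3$. For $N=3$ the right side is

$$S=\sum_{i,j,l\text{ distinct}}\nabla U(x_i-x_j)\cdot m(x_i-x_l).\tag{8}$$

This is the three-body part of the source $\nabla H_0\cdot\mathbf m$ in (1).

### B. The three-body kernel

We collect equations (7) using a test density $\rho=\bar\rho+\eta$. The function $\eta$ is rapidly decaying and $\bar\rho$ is a formal variable. Let

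$$\psi(x)=\sum_{N\ge3}\frac1{(N-1)!}\int\varphi_N(x,y_2,\dots,y_N)\prod_{j}\rho(y_j)\,dy_j.$$

Multiply (7) by $\prod_i\rho(x_i)/N!$, discard the term with no factor $\eta$, integrate, and sum over $N$. There are $N!/[(|B|-1)!(|C|-1)!]$ choices of $(i,B,C)$ with given sizes, so

$$\int\eta\nabla^2\psi=\int(\bar\rho+\eta)\,\nabla(U*\eta+\psi)\cdot(m*\eta+\nabla\psi).\tag{9}$$

The constant vector $m*\bar\rho$ has dropped out because $\sum_i\nabla_i\varphi_N=0$. We use (9) only up to total degree $n$ in $(\bar\rho,\eta)$, where each coefficient is a finite sum of absolutely convergent integrals.

Expand $\psi=\text{const}+\Psi_2*\eta+\xi+O(\eta^3)$, where $\Psi_2$ is even and

$$\xi(x)=\frac12\int\Psi_3(x,y,y')\eta(y)\eta(y')\,dy\,dy',\qquad\Psi_3=\sum_{j\ge0}\frac{\bar\rho^{\,j}}{j!}\int\varphi_{3+j}\,dx_4\cdots dx_{3+j}.$$

The force $m$ does not contribute at second order in $\eta$, because $\nabla\cdot m$ is odd by (6). What remains is

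$$k^2\hat\Psi_2\,[1+\bar\rho(\hat U+\hat\Psi_2)]=0,$$

so $\Psi_2=0$. At third order we then find

$$\int\xi\,\left[\nabla^2\eta+\bar\rho\,(\nabla^2U+\nabla\cdot m)*\eta\right]=\int\eta\,(\nabla U*\eta)\cdot(m*\eta).\tag{10}$$

On the space $k_1+k_2+k_3=0$, define

$$Q=\sum_jk_j^2,\qquad R=\sum_j\left[k_j^2\hat U(k_j)-ik_j\cdot\hat m(k_j)\right],\qquad\sigma=i\sum_{j\ne l}\hat U(k_j)\,k_j\cdot\hat m(k_l).$$

A tilde will denote integration over relative coordinates against $e^{i\sum k_j\cdot x_j}$, so that $\sigma=\tilde S$. Symmetrizing (10) gives

$$(Q+\bar\rho R)\,\tilde\Psi_3=-\sigma.\tag{11}$$

Let $\tilde\Psi_{3,j}$ be the coefficient of $\bar\rho^{\,j}$. Then

$$Q^{j+1}\tilde\Psi_{3,j}=-\sigma(-R)^j,\qquad0\le j\le n-3.\tag{12}$$

Locality makes each $\tilde\Psi_{3,j}$ smooth. Therefore $Q^{j+1}$ divides the Taylor series of $\sigma R^j$.

### C. Locality forces the source to vanish

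The quadratic form $Q$ is non-degenerate in $2d\ge4$ variables, so it is irreducible over $\mathbb C$. It is also prime among formal power series: in a product, consider the lowest homogeneous part of each factor that $Q$ does not divide.

We claim that $Q$ does not divide $R$. Otherwise it divides the even part $\sum_jk_j^2\hat U(k_j)$. Restrict all wavevectors to an arbitrary plane, and put $z=k_x+ik_y$ and $w=k_x-ik_y$. Then $Q=\sum_jz_jw_j$ is homogeneous separately in $z$ and in $w$. Each monomial $z^aw^b$ occurring in $k^2\hat U$ must therefore satisfy

$$\sum_jz_j^aw_j^b=0\qquad\text{whenever}\qquad\sum_j z_j=\sum_j w_j=\sum_j z_jw_j=0.$$

Here $a,b\ge1$, the sum $a+b$ is even, and $z,w$ are independent complex variables.

The three constraints hold for

$$z=(1+t,\,-1+t,\,-2t),\qquad w=(-1+3t,\,-1-3t,\,2).$$

Setting $t=0$ shows that $a$ is odd, and hence so is $b$. If $a\ge3$, the term linear in $t$ is $-2(a-3b)t$, so $a=3b$. By symmetry, $b\ge3$ implies $b=3a$. The only possibilities are $(a,b)=(1,1),(3,1),(1,3)$. The analytic function $k^2\hat U$ is then a polynomial on every plane. Since it decays, it is zero, contrary to $U\ne0$.

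It now follows from (12) that

$$Q^{n-2}\ \text{divides the Taylor series of }\sigma.\tag{13}$$

By (6), $\sigma$ is determined by $F$ alone. If this analytic function is not identically zero, (13) fails for some finite $n=n_*$, and $\Lambda_{n_*}$ has no accumulation point. For reciprocal forces, S.I. section S3 shows that (13) already fails at $n=4$. It remains to find the forces with $\sigma\equiv0$.

### D. Forces with no three-body source

The contributions of $m_o$ and $m_e$ to $\sigma$ have opposite parity, so they vanish separately. Put $V(k)=\hat U(k)k$ and $\Gamma=\hat U-\hat U(0)$. The function $\Gamma$ is non-zero on a dense set. We write $\partial_q$ for the derivative along a vector $q$.

**The reciprocal part.** Since $k\cdot\hat m_o=0$, the condition is

$$\Big(\sum_jV(k_j)\Big)\cdot\Big(\sum_j\hat m_o(k_j)\Big)=0.$$

The Jacobian $M$ of $\hat m_o$ at the origin is antisymmetric. Hence $p(k)=\hat m_o(k)-Mk$ satisfies $k\cdot p=0$, and so $k\cdot\partial_qp=-q\cdot p$. Take $(k_1,k_2,k_3)=(k,-k-tq,tq)$. The coefficient of $t^2$ gives

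$$0=(\Gamma q+k\,\partial_q\Gamma)\cdot\partial_qp=\Gamma^2\,q\cdot\partial_q(p/\Gamma).$$

On a ball where $\Gamma\ne0$, the field $p/\Gamma$ thus has zero symmetrized gradient. It must equal $A'k+b$, with $A'$ antisymmetric and $b$ constant, and $k\cdot p=0$ forces $b=0$.

By analyticity, $\hat m_o=Mk+\Gamma A'k$ everywhere. Decay at infinity requires $M=\hat U(0)A'$. Therefore $m_o=A\nabla U$, with $A=-iA'$ real and antisymmetric.

**The non-reciprocal part.** First take all $k_j$ parallel to a unit vector $\mathbf n$ along which $\hat U$ is not identically zero. Such directions are dense. Let $u(s)$ and $\mu(s)$ be the integrals of $U$ and $\mathbf n\cdot m_e$ over the hyperplane $\mathbf n\cdot r=s$. These even functions satisfy the one-dimensional version of $S=0$.

Put $G=u'$ and $\nu=\mu-\mu(0)$. Subtracting the constant does not change (8), because $G$ is odd. With $s=x_1-x_2$ and $t=x_2-x_3$,

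$$\nu(s)[G(s+t)+G(t)]+\nu(s+t)[G(s)-G(t)]-\nu(t)[G(s)+G(s+t)]=0.$$

Setting $t=0$ gives $\nu G\equiv0$.

Suppose $\nu\not\equiv0$. Choose an interval of $s$ on which $\nu\nu'\ne0$ and an interval of $t$ on which $GG'\ne0$. On this rectangle $G(s)=\nu(t)=0$, so

$$\nu(s)[G(s+t)+G(t)]=\nu(s+t)G(t).$$

If $\nu(s+t)\ne0$ somewhere in the rectangle, then nearby $G(s+t)=0$ and $\nu(s+t)=\nu(s)$. Differentiating in $t$ and in $s$ gives $\nu'(s)=0$, a contradiction. Otherwise $G(s+t)=-G(t)$ throughout, which gives the contradiction $G'(t)=0$. So $\mu$ is constant, and hence zero.

We have shown that $k\cdot\hat m_e(k)=0$ for all $k$, which also gives $\hat m_e(0)=0$. Return to $(k,-k-tq,tq)$ with general $q$. The term of $\sigma$ linear in $t$ is now $-2it\,\Gamma(k)\,q\cdot\hat m_e(k)$, so $m_e=0$.

Thus $F=-\nabla U+A\nabla U$, which completes the proof of Result 1.

### E. Finitely many effective potentials

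For a distribution with finitely many potentials, such as (1), there are no exceptional temperatures.

**Result 2.** *Suppose the steady state is local at one $\beta\ne0$, with only finitely many non-zero $\Phi_N$. Then $F$ belongs to (2).*

Let $\Phi_N$ be the last non-zero potential and suppose $N\ge3$. The only terms in $w_{[2N-1]}$ are products $\nabla_i\Phi_B\cdot\nabla_i\Phi_C$ with $|B|=|C|=N$ and $B\cap C=\{i\}$. Integrating against a product of positive, rapidly decaying densities gives

$$\int\rho(x)\,\Big|\nabla_x\int\Phi_N(x,y)\prod_j\rho(y_j)\,dy_j\Big|^2dx=0.$$

The inner integral decays in $x$, so it vanishes for every such $\rho$. Polarization gives $\Phi_N=0$, a contradiction.

Only $\Phi_2\equiv\beta U$ remains. With $m=F+\nabla U$, equations (5) become $S=0$ and $\nabla\cdot m_o=\beta\nabla U\cdot m_o$. The $m_o$ part of $S$, evaluated at $x_2=x_3$, gives $\nabla U\cdot m_o=0$. So (6) holds, and either $U=0$ or section III D applies.

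## IV. Larger scale effects: tails and bulk

### A. The first non-local potential

When locality fails, a steady state still exists, and its tail is a multipole field. Let $x$ denote the positions of $n$ particles relative to their centre of mass. This is a vector in $D=d(n-1)$ dimensions.

**Result 3.** *Let $\beta\in\Lambda_{n-1}\setminus\Lambda_n$. Then (3) has a positive $n$-particle solution of the form (4) in which $\Phi_n$ tends to zero at infinity. There are a non-zero spherical harmonic $Y_\ell$ and a number $\delta>0$ such that*

$$\Phi_n(x)=\frac{Y_\ell(x/|x|)}{|x|^{D-2+\ell}}+O\left(|x|^{-(D-2+\ell)-\delta}\right).\tag{14}$$

*The error is measured in root mean square over the shells $L<|x|<2L$.*

The proof is in S.I. section S2.

### B. Fluids at finite density

One might hope that a surrounding fluid screens these tails and leaves short-ranged potentials that depend on the density. We now exclude this.

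For an $n$-tuple $x$ and a configuration $\gamma$, let $E(x|\gamma)$ be the sum of the potentials over all subsets of $x\cup\gamma$ that meet $x$. A Gibbs state of activity $\zeta>0$ is characterized by the identities [12]

$$\Big\langle\sum_{x\subset\gamma}h(x,\gamma\setminus x)\Big\rangle=\zeta^n\int dx\,\big\langle e^{-E(x|\gamma)}h(x,\gamma)\big\rangle,\tag{15}$$

where the sum runs over ordered $n$-tuples of distinct particles. We call the state *short-ranged* if the potentials are rapidly decaying, the energy of inserting one particle is bounded below by a constant $-E_0$, and

$$\sum_{j\ge1}\frac{\alpha^j}{j!}\int\sup_{x\in\mathcal K}|\Phi_{n+j}(x,y)|\,(1+|y|)^p\,dy<\infty\tag{16}$$

for all $n\ge1$, all $\alpha,p>0$ and all compact $\mathcal K$. We call it stationary if the generator of the dynamics has zero mean on smooth local observables that grow, with their derivatives, at most polynomially in the particle number.

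**Result 4.** *If a short-ranged Gibbs state is stationary, at any density, then $\beta\in\Lambda_n$ for all $n$. For a force outside (2), such a state can therefore exist only at the isolated temperatures of Result 1, which do not depend on the density.*

The proof, in S.I. section S4, examines a few particles inside a large empty cavity.

### C. Curl forces in the bulk

For two particles, (3) reads $\nabla^2P_2=\beta\nabla\cdot(F_oP_2)$. The multipole expansion of this Poisson equation gives, at every $\beta$,

$$P_2(r)-1=\frac{\beta\,(d\,\hat r\cdot\Pi\hat r-\operatorname{tr}\Pi)}{\omega_d\,|r|^d}+O(|r|^{-d-2}),\qquad\Pi_{ab}=\int r_aF_{o,b}\,P_2\,dr.\tag{17}$$

Here $\hat r=r/|r|$ and $\omega_d$ is the area of the unit sphere. For reciprocal forces, $\Pi/2$ is the coefficient of $\rho^2$ in the virial expression for the pressure tensor. The $|r|^{-d}$ tail is present exactly when the symmetric part of this bulk quantity is anisotropic.

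Take $d=3$, a radial $U$, and a curl force of the kind considered in [1]:

$$m=\nabla\times\left[\chi(|r|)\,z\,(-y,x,0)\right].$$

Then $P_2=1-\beta U+O(\beta^2)$ uniformly. The symmetric part of $\int r_am_b$ vanishes because $\nabla\cdot m=0$, and so does $\int U\,r\cdot m$. An integration by parts gives

$$\Pi_{zz}-\tfrac13\operatorname{tr}\Pi=-\beta\int U\,z\,m_z\,dr+O(\beta^2)=\frac{8\pi\beta}{15}\int_0^\infty\chi U'r^5\,dr+O(\beta^2).$$

The last integral is non-zero for a repulsive potential and Gaussian $\chi$. The curl force acts on the pair correlations created by $U$, and these are present in a uniform fluid. The surface argument of [1] misses this term because it neglects density fluctuations.

## V. Discussion

### A. What replaces the locality approximation

Restoring the powers of $\beta$ in (11), the leading three-body kernel at density $\rho$ is, as a formal series,

$$-\frac{\beta^2\sigma}{Q+\beta\rho R}.$$

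Equation (1) gives $-\beta^2\lambda_1^2\sigma$ instead. The constant $\lambda_1^2$ thus stands in for the relaxation time of three density modes, which diverges at long wavelength. For divergence-free $m$ both expressions are linear in $m$, so the difference is already present at first order in the driving.

Denominators of this kind appear in [7–9]. The new step is to decide when the numerator can cancel them. Each additional particle demands one more factor of $Q$, and only the families (2) can meet all these demands. The argument resembles the analysis of resonant manifolds by Zakharov and Schulman [13], with the complex cone $Q=0$ as the manifold.

### B. Chiral fluids

In two dimensions, consider $F=-\nabla U+\nabla^\perp U_1$ with $U\ne0$ and $U_1$ both radial. Two particles have exactly the Boltzmann distribution, and departures require three-body encounters, as noted in [14]. Results 1 and 3 show that the steady state is local only if $U_1$ is a constant multiple of $U$, isolated temperatures aside. Any other transverse profile produces a power-law potential among three or four particles, although the fluid has no preferred direction.

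## VI. Conclusion and future directions

We have classified the smooth, exponentially decaying pair forces whose steady states have short-ranged effective interactions. The two known mechanisms, incompressible flow and transverse forces, are the only ones that work on any interval of temperatures.

Some questions remain. We have not excluded isolated temperatures at which infinitely many potentials all happen to be short-ranged. Our assumptions omit singular cores, such as that of the Lennard-Jones potential, as well as mixtures. At finite density we have excluded short-ranged Gibbs states, but we have not constructed the steady state or determined the decay of its correlations.

# Supplementary information

## S1. Proof of the continuation lemma

### A. Reduction to a uniformly elliptic equation

Fix $\beta\in\Lambda_{n-1}$. We work on $X=\{\sum_ix_i=0\}$, of dimension $D$, and write $\langle x\rangle=(1+|x|^2)^{1/2}$. On $X$ we have $\mathcal DP=\nabla^2P-\beta\nabla\cdot(bP)$, where $b$ is the projection of $(F_i)$ onto $X$.

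Let $W$ be the weight (4) with $\Phi_n$ omitted. It is bounded above and below by positive constants. Put

$$J=\beta bW-\nabla W,\qquad f=\mathcal DW=-\nabla\cdot J.$$

By (5), $f$ is rapidly decaying, since the sets $B$ and $C$ overlap and cover $[n]$. Also, $W-1$, $J$ and their derivatives are bounded by $C_p\sum_{i<j}\langle x_i-x_j\rangle^{-p}$ for every $p$.

The weight $P=W(1+v)$ is stationary when

$$Tv\equiv\nabla\cdot(W\nabla v-Jv)=-f.\tag{S1}$$

For $n\ge3$, the current $J$ need not decay along the planes $x_i=x_j$. We absorb it into the diffusion matrix. Let $\mathcal G$ be the fundamental solution of the Laplacian on $X$, and define

$$\Omega_{\mu\nu}=\partial_\nu\mathcal G*J_\mu-\partial_\mu\mathcal G*J_\nu,\qquad c=-\nabla\mathcal G*f.$$

Integrating $|x|^{1-D}$ along a plane of codimension $d\ge2$, at distance $r$ from the origin, gives $Cr^{1-d}$. The convolutions therefore converge, and $J_\mu=\sum_\nu\partial_\nu\Omega_{\mu\nu}+c_\mu$. With $a=WI+\Omega$, antisymmetry of $\Omega$ gives

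$$Tv=\nabla\cdot(a\nabla v-cv),\qquad|a-I|\le C\sum_{i<j}\langle x_i-x_j\rangle^{1-d},\qquad|c|\le C\langle x\rangle^{-3}.\tag{S2}$$

The symmetric part of $a$ is $WI$, so $T$ is uniformly elliptic. For $n=2$, (S2) holds with $a=I$ and $c=J$.

We use the standard interior estimates for such operators [15, Ch. 8]. The energy estimate and the local boundedness estimate control $\nabla v$ in $L^2$ and $v$ in $L^\infty$ by the $L^2$ norm of $v$ on a larger region and the data. Harnack's inequality bounds the supremum of a non-negative solution by a constant times its infimum. Since $|c|\le C\langle x\rangle^{-1}$, the constants are uniform over rescaled dyadic shells. We also use Kato's inequality: if $\mathcal Du=0$, then $\mathcal D|u|\ge0$ as a distribution.

### B. Uniqueness and positivity

Suppose $Tv=0$ and the root mean square of $v$ on shells of radius $L$ is $O(L^{-t})$, with $t>D$. Then $u=Wv$ is integrable. Testing with expanding cutoffs shows that the non-negative measure $\mathcal D|u|$ has zero mass, so $T|v|=0$.

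Harnack's inequality on successive shells now gives either $v=0$ or $|v|\ge C^{-1}\langle x\rangle^{-s_1}$. The exponent $s_1$ depends only on the bounds on the coefficients. Hence $v=0$ whenever $t>\max(D,s_1)$. We set $s_0=1+\max(D,s_1)$.

Similarly, if (S1) holds and $v\to0$ at infinity, the negative part of $P$ is a compactly supported subsolution. The same mass argument makes it a solution, and Harnack's inequality makes it zero. Applying that inequality to $P$ then gives $P>0$.

### C. A weighted estimate

Define the Hilbert space $\mathcal E_s$ by

$$\|v\|_{\mathcal E_s}^2=\int\langle x\rangle^{2s-D}\left(v^2+\langle x\rangle^2|\nabla v|^2\right).$$

Let $\mathcal Y_s$ be the Hilbert space of distributions $\nabla\cdot g+h$, with squared norm the infimum over such representations of

$$\int\langle x\rangle^{2s+2-D}\left(|g|^2+\langle x\rangle^2h^2\right).$$

By (S2), $T:\mathcal E_s\to\mathcal Y_s$ is bounded. We claim that for $s>s_0$ with $s\in\mathbb Z+\frac12$,

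$$\|v\|_{\mathcal E_s}\le C\|Tv\|_{\mathcal Y_s}.\tag{S3}$$

The proof uses compactness in the manner of [16], and weights that avoid the harmonic exponents, as in [17].

Let $Tv=\nabla\cdot g+h$. Denote by $[\,\cdot\,]_j$ the root mean square over $2^{j-1}\le|x|<2^j$, or over the unit ball if $j=0$. Put

$$v_j=2^{js}[v]_j,\qquad e_j=2^{j(s+1)}[g]_j+2^{j(s+2)}[h]_j,\qquad v_l^*=\sup_j2^{-|j-l|/4}v_j,$$

and define $e_l^*$ in the same way. We show that for every $\varepsilon>0$ there is a constant $C_\varepsilon$ with

$$v_l\le\varepsilon v_l^*+C_\varepsilon e_l^*\qquad\text{for all }l.\tag{S4}$$

If not, there is a sequence of functions and indices with $v_l=1$, $v_l^*\le1/\varepsilon$ and $e_l^*\to0$. The energy estimate gives local $H^1$ bounds, and hence strong local $L^2$ compactness.

If $l$ stays bounded along a subsequence, we obtain a non-zero solution of $Tv=0$ with decay exponent $s-\frac14$. This contradicts subsection B.

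If $l\to\infty$, consider $2^{ls}v(2^ly)$. By (S2), $a(2^ly)\to I$ boundedly and almost everywhere, while $2^lc(2^ly)\to0$ away from the origin. A subsequence converges to a non-zero harmonic function on $X\setminus\{0\}$. Its root mean square at radius $r$ is at most $Cr^{-s}\max(r,1/r)^{1/4}$. Each spherical harmonic component is a combination of $r^\ell$ and $r^{2-D-\ell}$, or of $1$ and $\log r$. The bounds at zero and infinity force every component to vanish, because $[s-\frac14,s+\frac14]$ contains no integer. This contradiction proves (S4).

The map $(v_j)\mapsto(v_j^*)$ is bounded on $\ell^2$. Taking $\varepsilon$ small gives $\|(v_j)\|_{\ell^2}\le C\|(e_j)\|_{\ell^2}$. The energy estimate then controls the gradient and gives (S3).

### D. Analytic dependence

We use induction on $n$. If $\Lambda_n$ has an accumulation point, so does $\Lambda_{n-1}$. By the induction hypothesis, $W$, $T$ and $f$ are defined for all real $\beta$. The formulas of subsection A show that $T:\mathcal E_s\to\mathcal Y_s$ and $f\in\mathcal Y_s$ are analytic in $\beta$.

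Take any bounded open interval containing the accumulation point. The number $s_0$ can be chosen uniformly on it. For half-integer $s>s_0$, (S3) makes $T^*T$ invertible, so

$$v_\beta=-(T^*T)^{-1}T^*f$$

is analytic on the interval. The residual $Tv_\beta+f$ is analytic and vanishes on $\Lambda_n$. It therefore vanishes on the whole interval.

By uniqueness, $v_\beta$ is independent of $s$ and symmetric under permutations. The function $u=Wv_\beta$ satisfies

$$u=(1-\nabla^2)^{-1}\left[u-\beta\nabla\cdot(bu)+f\right].$$

Each use of this identity gains one derivative in polynomially weighted Sobolev spaces. Thus $v_\beta$ is rapidly decaying and is analytic in every weighted $C^p$ norm. Since $1+v_\beta>0$, the same holds for $\Phi_n=-\log(1+v_\beta)$. At $\beta=0$ we have $W=1$ and $f=0$, so $\Phi_n=0$. The interval was arbitrary, and the lemma follows.

## S2. Existence and multipole tails

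**Two particles.** Equation (S1) becomes $v=\beta\sum_\mu\partial_\mu\mathcal G*[b_\mu(1+v)]$. The linear operator on the right is compact on continuous functions vanishing at infinity.

A solution of the homogeneous equation is $O(|x|^{1-d})$. As $b$ decays rapidly, this suffices for the cutoff argument of section S1 B, so the solution has one sign. Its multipole expansion has no monopole, and any other leading term would change sign. It therefore decays rapidly, and so it is zero.

The Fredholm alternative now gives a unique $v$. Its multipole expansion is non-trivial when $\beta\notin\Lambda_2$, which gives (14).

**Three or more particles.** Here $D\ge4$. Work in the completion of $C_c^\infty$ under $\|\nabla v\|_2$. The principal part of $T$ is coercive, and the term containing $c$ is compact by Hardy's inequality and Rellich's theorem.

An element $\phi$ of the adjoint kernel solves $\nabla\cdot(a^T\nabla\phi)+c\cdot\nabla\phi=0$. It tends to zero at infinity by Hardy's inequality and local boundedness, so it vanishes by the maximum principle. Hence (S1) has a unique solution in this space. It is symmetric and $O(|x|^{1-D/2})$, and $P>0$.

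Suppose $[v]_j=O(2^{-jt})$ for some $t>0$. Write

$$\nabla^2v=\nabla\cdot g-f,\qquad g=(I-a)\nabla v+cv.$$

Fix $q$ with $\frac12<\frac1q<\frac12+\frac1D$. By (S2), the energy estimate and Hölder's inequality, the $L^q$ mean of $g$ on shell $j$ is $O(2^{-j(t+1+\delta_0)})$. The number $\delta_0>0$ is independent of $t$. Choose a non-integer $\tau\in[t+\delta_0/2,\,t+\delta_0]$.

Restrict $g$ and $f$ to shell $j$ and form the Newtonian potential of the resulting source. By Young's inequality, its root mean square is $O(2^{-j\tau})$ on neighbouring and interior shells. Outside, its multipole with decay exponent $p$ is $O(2^{j(p-\tau)}|x|^{-p})$.

Subtract from each potential its multipoles with $p<\tau$, and sum over $j$. The sums over inner and outer shells are both geometric. They give a function $v'$ with $[v']_j=O(2^{-j\tau})$ for $j\ge1$, and $v-v'$ is a decaying harmonic function outside the unit ball.

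If $v-v'$ has a multipole with exponent below $\tau$, the first one is the leading term of $v$. Otherwise we replace $t$ by $\tau$ and repeat. If this never stopped, $v$ would be rapidly decaying and $\beta$ would lie in $\Lambda_n$. Finally, local boundedness gives $v=O(|x|^{2-D-\ell})$ pointwise, so $\Phi_n=-v+O(v^2)$ has the form (14).

## S3. Four particles suffice for reciprocal forces

Let $m$ be odd and suppose that $Q^2$ divides $\sigma$. We show that $\sigma=0$.

Restrict the wavevectors to a plane. By (6), the in-plane part of $\hat m$ is $k^\perp h(k)$, with $h$ even and analytic. Then

$$\sigma=-i\,(k_1\times k_2)\,\det\left[1,\ \hat U(k_j),\ h(k_j)\right]_{j=1,2,3}.$$

The prime $Q$ does not divide $k_1\times k_2$, so $Q^2$ divides the determinant.

Suppose that $1,\hat U,h$ are linearly independent. Order the monomials in $z,w$ by total degree, and then by degree in $z$. Column operations turn the last two columns into series with distinct leading monomials $z^aw^b$ and $z^cw^e$, each of positive even degree. Since $Q$ is homogeneous separately in $z$ and $w$, its square divides

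$$\Delta=\det\left[1,\ z_j^aw_j^b,\ z_j^cw_j^e\right].$$

Exchanging $z$ and $w$ if necessary, assume $b\ne e$. Take $z=(1,-1,0)$ and $w=(1+t,1-t,-2)$. Then $Q=2t$, so we need $\Delta=O(t^2)$. Up to exchanging columns there are three cases.

1. If $a,c\ge1$, then
$$\Delta=(-1)^c(1+t)^b(1-t)^e-(-1)^a(1-t)^b(1+t)^e.$$
If this vanishes at $t=0$, its derivative there is $\pm2(b-e)\ne0$.

2. If $a=0<c$, then $b\ge2$ is even and
$$\Delta=(-1)^c\left[(1+t)^b-2^b\right](1-t)^e-\left[(1-t)^b-2^b\right](1+t)^e.$$
This vanishes at $t=0$ only for even $c$. Its derivative is then $2b+2e(2^b-1)>0$.

3. If $a=c=0$, then $\Delta$ depends only on $w$. At $w=(1,2,-3)$ it is a non-zero generalized Vandermonde determinant, so $Q$ cannot divide it.

Each case is contradictory. The three functions are therefore dependent, and $\sigma$ vanishes on the plane. Any three wavevectors with zero sum lie in a plane, so $\sigma\equiv0$.

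## S4. Gibbs states at finite density

Let $\mathcal L=\sum_i(\nabla_i^2+\beta F_i\cdot\nabla_i)$, and let $\mathcal L_n$ be its $n$-particle version. Choose a smooth function $0\le\theta\le1$ that vanishes for $|y|\le L$ and equals one for $|y|\ge L+1$, with derivatives bounded uniformly in $L$. Put $\Theta(\gamma)=\prod_{y\in\gamma}\theta(y)$.

For any non-negative function $h$ of $j$ points, (15) and the lower bound on the insertion energy give

$$\Big\langle\sum_{y\subset\gamma}h(y)\,\Theta(\gamma\setminus y)\Big\rangle\le(\zeta e^{E_0})^j\,\langle\Theta\rangle\int h.\tag{S5}$$

In the same way, the probability of finding $j$ particles in a ball is at most a constant times the probability that it is empty. So $\langle\Theta\rangle>0$.

Fix a symmetric $\chi\in C_c^\infty(\mathbb R^{dn})$, and apply stationarity to $\sum_{x\subset\gamma}\chi(x)\Theta(\gamma\setminus x)$. By (15),

$$\int dx\,\Big\langle e^{-E(x|\gamma)}\left(\Theta\,\mathcal L_n\chi+\chi\,\mathcal L\Theta+\mathcal C\right)\Big\rangle=0,\tag{S6}$$

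where

$$\mathcal C=\beta\sum_{i\le n,\ y\in\gamma}\left[\Theta\,F(x_i-y)\cdot\nabla_i\chi+\chi\,F(y-x_i)\cdot\nabla_y\Theta\right].$$

Every term vanishes unless $\gamma$ avoids the ball $|y|<L$. By (S5) and the decay of $F$, the contribution of $\mathcal C$ is $O(L^{-p})\langle\Theta\rangle$ for every $p$.

Next replace $e^{-E(x|\gamma)}$ by $e^{-H_n(x)}$. The error is at most $e^{nE_0}\sum|\Phi_B|$, summed over sets that meet both $x$ and $\gamma$. We also have

$$|\mathcal L\Theta|\le C\sum_{y\in\gamma,\ L\le|y|\le L+1}\Big(1+\sum_{y'\in\gamma\setminus y}|F(y-y')|\Big)\Theta(\gamma\setminus y).$$

Apply (S5) to the $j$ points of $B\cap\gamma$ together with $y$ and $y'$, noting that removing points can only increase $\Theta$. The sums over $y$ and $y'$, including coincidences with points of $B$, cost at most a factor $CL^d(j+1)^2$. Each set $B$ contains a point outside the cavity, so (16) bounds the total error by $O(L^{-p})\langle\Theta\rangle$.

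Stationarity also gives $\langle\mathcal L\Theta\rangle=0$. Dividing (S6) by $\langle\Theta\rangle$ and letting $L\to\infty$ leaves $\int e^{-H_n}\mathcal L_n\chi=0$. This is (3) for every $n$, and Result 4 follows.
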